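\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{booktabs,tabularx}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\NG}{\operatorname{NG}_w}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dirf}{\rightarrow}
\newcommand{\dirr}{\leftarrow}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\lo}{\underline\sigma}
\newcommand{\hi}{\overline\sigma}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
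\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\newcolumntype{Y}{>{\raggedright\arraybackslash}X}

\title{Why Is the Wrong Causal Direction Detectable?\\
A Short Proof of the Sharp Minimax Bounds for Bivariate LiNGAM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jin recently showed that orienting the edge of a bivariate linear
non-Gaussian model with error probability $\delta$ takes
\[
 N_2^\star(\beta,\nu,\delta)\asymp
 \frac{\log(1/\delta)}{d_\beta^2+\beta^2\nu^2}
\]
observations. Here $\beta$ is the minimal edge strength, $\nu$ is the minimal
distance of the sources from the Gaussian law, and $d_\beta$ is a covariance
gap. We give a short, self-contained proof of the full theorem. The main step
is to rotate the sources and then rotate them back. In a Fourier metric of
order three this contracts their distance from the Gaussian, up to an error
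controlled by the dependence of the rotated pair. This argument replaces the
Hermite analysis, nonlinear remainder estimates and compactness argument of
the original proof. One minimum-distance test then captures both signals, and
the lower bound reduces to a $2\times2$ determinant. The constants are
effective, and ten bounded moments suffice in place of sub-Gaussian tails.
\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that one of two observed variables is a multiple of the other plus
independent noise. How much data does it take to tell which of the models
\[
 Y=aX+\text{noise},\qquad X=bY+\text{noise}
\]
is the true one? In the linear non-Gaussian acyclic model (LiNGAM), unlimited
data always decide the matter \cite{Shimizu}. Regressing in the wrong
direction rotates the two standardized sources, and a nontrivial rotation of
independent non-Gaussian variables makes them dependent.

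Jin \cite{Jin} found the finite-sample answer. If the coefficient is at least
$\beta$ in absolute value and the sources are at distance at least $\nu$ from
the Gaussian, the dependence has size at least of order $\beta\nu$. Bounds on
the noise scales may add a gap $d_\beta$ between second moments. The sample
complexity is of order $\log(1/\delta)/(d_\beta^2+\beta^2\nu^2)$. Most of
Jin's proof goes into obtaining the product $\beta\nu$ uniformly over a
nonparametric class of sources.

There is a short reason for this product. Consider a rotation with cosine $c$
and sine $s$, and let $M$ be the larger of the two sources' distances from the
Gaussian in a Fourier metric of order three. Combining independent
standardized variables with weights $c$ and $s$ shrinks this distance by the
factor $\abs c^3+\abs s^3\le1-c^2s^2$. The sources are themselves such
combinations of the rotated coordinates. These coordinates are not
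independent, but treating them as independent costs at most
$\abs{cs}\,\norm D_*$, where $\norm D_*$ measures their dependence. Thus
\[
 M\le(1-c^2s^2)M+\abs{cs}\,\norm D_*,
 \qquad\text{and so}\qquad
 \norm D_*\ge\abs{cs}\,M.
\]
In the causal model $\abs{cs}\gtrsim\beta$ and $M\gtrsim\nu$. The rest of the
paper makes this precise and derives the theorem from it, using only calculus
and elementary probability.

\section{Literature review and the steps simplified}

We describe the existing proof and then the sources of the ideas used here.

\paragraph{The minimax theorem.}
Identifiability of LiNGAM is due to Shimizu, Hoyer, Hyv\"arinen and Kerminen
\cite{Shimizu}. It rests on the Darmois--Skitovich theorem \cite{KLR}, which
extends characterizations of Maxwell, Kac and Bernstein. Peters and B\"uhlmann
\cite{PB} showed that equal noise variances identify the direction even for
Gaussian noise. Finite-sample guarantees such as \cite{LAH} are expressed
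through a population gap that is not evaluated in terms of $\beta$ and $\nu$.
The theorem proved below is Theorem~3.1 of \cite{Jin}, and the proof given
there is the only earlier one we know. Table~\ref{tab:compare} compares the
two.

\paragraph{Stability of Gaussian characterizations.}
For the rotation by $\pi/4$, Klebanov and Yanushkyavichyus \cite{KY} proved a
linear stability estimate in the uniform distance between characteristic
functions. Mahvari and Kramer \cite{MK} extended it to vectors. These proofs
solve an approximate functional equation near the origin, and then propagate
the bound with a doubling identity. The decomposition \eqref{eq:back} below is
the analogue of that identity for a general angle. Their estimates concern a
fixed angle, while the causal problem needs the sharp dependence on a small
one.

\paragraph{Fourier metrics.}
That metrics of order greater than two contract under normalized sums is the
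principle behind Zolotarev's ideal metrics \cite{Zolotarev}. The Fourier
version $\sup_t\abs{f_1(t)-f_2(t)}/\abs t^p$ is standard in kinetic theory and
in the central limit theorem \cite{GTW,GJT}. The metric approach has also been
applied to the stability of P\'olya's characterization \cite{Shiganov}. We use
a weighted form of the Fourier metric with $p=3$.

\begin{table}[t]
\centering
\small
\caption{The two proofs, step by step.}
\label{tab:compare}
\vspace{5pt}
\begin{tabularx}{\textwidth}{@{}lYY@{}}
\toprule
Step & Jin \cite{Jin} & This paper\\
\midrule
Rotation inequality
& Hermite coercivity, Shubin-space product estimates and interpolation near
the Gaussian; compactness, Darmois--Skitovich and a differential equation
elsewhere
& One contraction inequality for all sources and angles\\[3pt]
Test
& Two branches; Bernstein's inequality, sample splitting, estimated whitening
and Hilbert-space median of means
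& One minimum-distance rule; a variance bound and a majority vote\\[3pt]
Lower bound
& Hellinger estimates along a path of rotations and a path of strains
& The same pair of laws; one Gaussian integral and a Lipschitz bound\\
\bottomrule
\end{tabularx}
\end{table}

\paragraph{Our contribution.}
What is new is the use of the contraction across a rotation and its inverse,
with an error term that retains the factor $\abs{cs}$, and the resulting proof
of the minimax theorem. From \cite{Jin} we take the formulation, the
second-moment comparison, the view of the wrong regression as a rotation, and
the pair of laws in the lower bound. Everything we need about them is proved
below. Minimum-distance rules \cite{Wolfowitz}, majority voting and Le Cam's
two-point method \cite{Tsybakov} are classical.

\section{Problem formulation and main theorem}

The setting is that of \cite{Jin}. Fix
\begin{equation}\label{eq:fixed}
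 K>\sqrt{8/3},\qquad 0<\lo\le\hi<\infty,\qquad 0<\overline a<\infty.
\end{equation}
Write $\varphi_V$ for the characteristic function of a random variable or
vector $V$, and $\varphi_P$ for that of a law $P$. Call $Z$
\emph{standardized} if $\E Z=0$ and $\E Z^2=1$. With $g(t)=e^{-t^2/2}$ and
$w(t)=\pi^{-1/2}e^{-t^2}$, put
\[
 \NG(Z):=\Bigl(\int_\R\abs{\varphi_Z(t)-g(t)}^2w(t)\dd t\Bigr)^{1/2},
 \qquad
 \norm Z_{\psi_2}:=\inf\{r>0:\E e^{Z^2/r^2}\le2\}.
\]
The source class $\cQ(K,\nu)$ contains the laws of all standardized $Z$ with
$\norm Z_{\psi_2}\le K$ and $\NG(Z)\ge\nu$.

The forward class $\cP_\dirf$ is the set of laws of $W=(X,Y)^\top$ with
\begin{equation}\label{eq:forward}
 X=\sigma_1Z_1,\qquad Y=aX+\sigma_2Z_2,\qquad
 \beta\le\abs a\le\overline a,\qquad \sigma_1,\sigma_2\in[\lo,\hi],
\end{equation}
where $Z_1,Z_2$ are independent with laws in $\cQ(K,\nu)$. The reverse class
$\cP_\dirr$ is obtained by exchanging $X$ and $Y$. We denote its coefficient
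by $b$, so that $Y$ and $X-bY$ are independent under a reverse law.

A rule $\widehat d_n$ is a measurable, possibly randomized, map from $n$
i.i.d.\ observations to $\{\dirf,\dirr\}$. Define
\[
 \cR^\star_{2,n}:=\inf_{\widehat d_n}\ \max_{d\in\{\dirf,\dirr\}}\
 \sup_{P\in\cP_d}P^{\otimes n}(\widehat d_n\ne d),
 \qquad
 N_2^\star(\beta,\nu,\delta):=\inf\{n:\cR^\star_{2,n}\le\delta\},
\]
and
\[
 \rho:=\lo^2/\hi^2,\qquad d_\beta:=[\beta^2-(1-\rho)]_+.
\]

\begin{theorem}[Sharp sample complexity]\label{thm:main}
Let $\beta_0=\min\{1/2,\overline a\}$ and $\delta_0=1/16$. There are absolute
constants $\nu_0,c_0>0$, and a constant $C$ depending only on
\eqref{eq:fixed}, such that
\[
 c_0\,\frac{\log(1/\delta)}{d_\beta^2+\beta^2\nu^2}
 \le N_2^\star(\beta,\nu,\delta)
 \le C\,\frac{\log(1/\delta)}{d_\beta^2+\beta^2\nu^2}
\]
whenever $0<\beta\le\beta_0$, $0<\nu\le\nu_0$ and $0<\delta\le\delta_0$.
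\end{theorem}

\begin{remark}[Scope]
In \cite{Jin} the same bounds are stated for some
$\beta_0\le\min\{1/2,\overline a\}$, $\nu_0$ and $\delta_0$ depending on
\eqref{eq:fixed}. Theorem~\ref{thm:main} therefore contains that statement. As
there, the sources need not have densities or any prescribed nonzero cumulant,
and the rule may depend on the two classes.
\end{remark}

\section{Proof outline}

All distances in the upper bound are measured in one norm. For a
complex-valued $F\in C^3(\R^2)$, set
\begin{equation}\label{eq:norm}
 \norm F_*:=\max_{\abs\gamma\le3}\ \sup_{\xi\in\R^2}
 \frac{\abs{\partial^\gamma F(\xi)}}{(1+\abs\xi)^3},
\end{equation}
where $\gamma$ is a multiindex. Write
$\lambda:=(d_\beta^2+\beta^2\nu^2)^{1/2}$ for the total signal.
\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item Proposition~\ref{prop:source} exhibits admissible sources and fixes
$\nu_0$.
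\item Proposition~\ref{prop:cov} gives the signal $d_\beta$, and
Theorem~\ref{thm:maxwell} gives the signal $\beta\nu$.
\item Proposition~\ref{prop:sep} combines them: the two classes are at
distance at least of order $\lambda$ in the norm \eqref{eq:norm}.
\item The empirical characteristic function converges at rate $n^{-1/2}$ in
that norm, which yields the test of Proposition~\ref{prop:upper}.
\item Proposition~\ref{prop:pair} gives a forward and a reverse law at
Hellinger distance $O(\lambda)$.
\end{enumerate}

\paragraph{Notation.}
Throughout, $0<\beta\le\beta_0$ and $0<\nu\le\nu_0$. The letter $C$ denotes
positive constants that depend only on \eqref{eq:fixed} and may change from
line to line. The letters $c,s$ are reserved for a cosine and a sine. Every
source satisfies $\E Z^{10}\le5!\,K^{10}\,\E e^{Z^2/K^2}\le240K^{10}$, so
\begin{equation}\label{eq:moments}
 \E_P\abs W^{10}\le C\qquad(P\in\cP_\dirf\cup\cP_\dirr).
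\end{equation}

\section{Nonemptiness of the source class}

We use the perturbation of the Gaussian chosen in \cite[Section~5]{Jin}. Let
$G$ be standard Gaussian with density $\phi$, and put
\[
 h(x):=\sin x-\tfrac12e^{3/2}\sin2x,\qquad
 A_\circ:=\Bigl(\int_\R\abs{\E[h(G)e^{itG}]}^2w(t)\dd t\Bigr)^{1/2},\qquad
 \nu_0:=\frac{A_\circ}{23}.
\]
The function $h$ is odd, with $\abs h\le4$ and $\abs{h'}\le6$. The Fourier
transform of $h\phi$ is continuous and not identically zero, so
$0<A_\circ\le4$. In particular $\nu_0<1$. Since $d_\beta\le\beta^2\le1/4$, we
also have $\lambda\le1$.

\begin{proposition}[Admissible sources]\label{prop:source}
Let $\eps=\nu/A_\circ$. Then $\abs{\eps h}\le1/2$, and
$p_\eps:=(1+\eps h)\phi$ is the density of a law in $\cQ(K,\nu)$.
\end{proposition}

\begin{proof}
The first claim holds because $\eps\le1/23$. As $h$ is odd, even functions
have the same integral against $p_\eps$ as against $\phi$. So $p_\eps$ has
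mass one, second moment one, and the Gaussian $\psi_2$ norm $\sqrt{8/3}<K$.
Its mean is $\eps\E[Gh(G)]$, which is zero because
$\E[G\sin kG]=ke^{-k^2/2}$. Its non-Gaussianity is $\eps A_\circ=\nu$.
\end{proof}

\section{The covariance gap}

The first signal is visible in the two marginal variances.

\begin{proposition}[Second-moment separation]\label{prop:cov}
If $P\in\cP_\dirf$ and $Q\in\cP_\dirr$, then
\[
 \abs{\E_PX^2-\E_QX^2}+\abs{\E_PY^2-\E_QY^2}\ge2\hi^2d_\beta.
\]
\end{proposition}

\begin{proof}
We may assume $d_\beta>0$. Since $\beta\le1$,
\[
 \E_P(Y^2-X^2)=(a^2-1)\sigma_1^2+\sigma_2^2
 \ge(\beta^2-1)\hi^2+\lo^2=\hi^2d_\beta.
\]
By symmetry $\E_Q(X^2-Y^2)\ge\hi^2d_\beta$. Add the two inequalities.
\end{proof}

\section{A Maxwell--Darmois--Skitovich inequality by contraction}

The second signal comes from the following inequality. Put
$\omega(t):=\abs t^3(1+\abs t)^3$.

\begin{theorem}[Rotation inequality]\label{thm:maxwell}
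Let $Z_1,Z_2$ be independent and standardized, with finite third moments. For
$c^2+s^2=1$, let
\[
 S=cZ_1+sZ_2,\qquad T=-sZ_1+cZ_2,\qquad
 D(u,v)=\varphi_{(S,T)}(u,v)-\varphi_S(u)\varphi_T(v).
\]
Then, for $j=1,2$ and all $t\in\R$,
\[
 \abs{cs}\,\abs{\varphi_{Z_j}(t)-g(t)}\le\norm D_*\,\omega(t).
\]
In particular, $\abs{cs}\,\NG(Z_j)\le\norm\omega_{L^2(w)}\norm D_*$.
\end{theorem}

\subsection{Proof strategy}

We express $S,T$ through $Z_1,Z_2$, and then $Z_1,Z_2$ through $S,T$. The
second step evaluates the defect $D$ at the points $(ct,-st)$ and $(st,ct)$.
Because $D$ vanishes on both axes, its values there carry a factor $\abs{cs}$.
Because $S$ and $T$ are uncorrelated, they also vanish to third order in $t$,
which is the order at which the contraction works.

\subsection{Proof of the inequality}

\begin{proof}[Proof of Theorem~\ref{thm:maxwell}]
Assume $cs\ne0$, as otherwise there is nothing to prove. Write
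$f_j=\varphi_{Z_j}$ and
\[
 M:=\max_{j=1,2}\ \sup_{t\ne0}\frac{\abs{f_j(t)-g(t)}}{\omega(t)}.
\]
The functions $f_j$ and $g$ agree to second order at zero and have bounded
third derivatives. Hence $M<\infty$ by Taylor's theorem.

\emph{The contraction.}
Since $1-\abs c\ge s^2/2$ and $1-\abs s\ge c^2/2$,
\[
 1-\abs c^3-\abs s^3=c^2(1-\abs c)+s^2(1-\abs s)\ge c^2s^2.
\]
Let $F_1,F_2$ be any characteristic functions with $\abs{F_j-g}\le M\omega$,
and let $(x,y)$ be one of $(\pm c,\pm s)$, $(\pm s,\pm c)$. We have
$g(t)=g(xt)g(yt)$, characteristic functions are bounded by one, and
$\omega(xt)\le\abs x^3\omega(t)$. Therefore
\begin{equation}\label{eq:contract}
 \abs{F_1(xt)F_2(yt)-g(t)}
 \le M\{\omega(xt)+\omega(yt)\}
 \le(1-c^2s^2)M\omega(t).
\end{equation}
Apply this to $\varphi_S(t)=f_1(ct)f_2(st)$ and
$\varphi_T(t)=f_1(-st)f_2(ct)$. It shows that $\varphi_S$ and $\varphi_T$ are
both within $M\omega$ of $g$. So \eqref{eq:contract} also holds with
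$(F_1,F_2)=(\varphi_S,\varphi_T)$.

\emph{The error term.}
We have $D(u,0)=D(0,v)=0$ and $\partial_1\partial_2D(0,0)=-\E[ST]=0$. By the
mean value inequality,
\[
 \abs{\partial_1\partial_2D(x,y)}
 \le(\abs x+\abs y)\,(1+\abs{(x,y)})^3\norm D_*.
\]
Integrating in $D(u,v)=\int_0^u\!\int_0^v\partial_1\partial_2D$ gives
\[
 \abs{D(u,v)}\le\tfrac12\abs{uv}\,(\abs u+\abs v)\,(1+\abs{(u,v)})^3\norm D_*.
\]
In particular,
\begin{equation}\label{eq:error}
 \max\{\abs{D(ct,-st)},\ \abs{D(st,ct)}\}\le\abs{cs}\,\norm D_*\,\omega(t).
\end{equation}

\emph{Rotating back.}
Since $Z_1=cS-sT$ and $Z_2=sS+cT$,
\begin{equation}\label{eq:back}
 f_1(t)=\varphi_S(ct)\varphi_T(-st)+D(ct,-st),\qquad
 f_2(t)=\varphi_S(st)\varphi_T(ct)+D(st,ct).
\end{equation}
Subtract $g(t)$ and use \eqref{eq:contract} and \eqref{eq:error}. This gives
$M\le(1-c^2s^2)M+\abs{cs}\,\norm D_*$. As $M$ is finite,
$\abs{cs}M\le\norm D_*$.
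\end{proof}

\section{Population gap between the two directions}

We now compare an arbitrary forward law with an arbitrary reverse law. This
requires two elementary properties of the norm.

\begin{lemma}[Continuity]\label{lem:cont}
Let $V,V'$ be random vectors in $\R^2$ with finite fourth moments, defined on
one probability space, and let $A$ be a $2\times2$ matrix. With an absolute
constant $C$,
\begin{align}
 \norm{\varphi_V-\varphi_{V'}}_*
 &\le C\,\E\bigl[\abs{V-V'}\,(1+\abs V+\abs{V'})^3\bigr],\label{eq:lip}\\
 \norm{\varphi_{AV}-\varphi_{AV'}}_*
 &\le C(1+\norm A_{\rm op})^6\,\norm{\varphi_V-\varphi_{V'}}_*.\label{eq:lin}
\end{align}
\end{lemma}

\begin{proof}
We have $\partial^\gamma\varphi_V(\xi)=\E[(iV)^\gamma e^{i\xi\cdot V}]$. For
$\abs\gamma\le3$, the gradient of $z\mapsto z^\gamma e^{i\xi\cdot z}$ is
bounded by $C(1+\abs\xi)(1+\abs z)^3$, which proves \eqref{eq:lip}. The chain
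rule applied to $\varphi_{AV}(\xi)=\varphi_V(A^\top\xi)$ proves
\eqref{eq:lin}.
\end{proof}

\begin{proposition}[Separation of the classes]\label{prop:sep}
If $P\in\cP_\dirf$ and $Q\in\cP_\dirr$, then
$\norm{\varphi_P-\varphi_Q}_*\ge\lambda/C$.
\end{proposition}

\begin{proof}
Put $\eta=\norm{\varphi_P-\varphi_Q}_*$. Taking second derivatives at the
origin shows that each second moment of $P$ is within $\eta$ of the
corresponding moment of $Q$. Proposition~\ref{prop:cov} thus gives
$\hi^2d_\beta\le\eta$. It remains to prove $\beta\nu\le C\eta$.

Let $W=(X,Y)^\top\sim P$ be as in \eqref{eq:forward}, and let $W'\sim Q$ have
coefficient $b$. Set
\[
 r=(a^2\sigma_1^2+\sigma_2^2)^{1/2},\qquad
 c=\frac{a\sigma_1}r,\qquad s=\frac{\sigma_2}r,\qquad
 \alpha=\frac{a\sigma_1^2}{r^2},
\]
and for $\theta\in\R$ define the linear map
\[
 A_\theta(x,y):=\Bigl(\frac yr,\ \frac{\theta y-x}{s\sigma_1}\Bigr).
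\]
Substitution shows that $A_\alpha W=(cZ_1+sZ_2,\,-sZ_1+cZ_2)$, the pair
$(S,T)$ of Theorem~\ref{thm:maxwell}. On the other hand, $A_bW'$ has
independent coordinates. The parameter bounds give
\[
 \abs{cs}=\frac{\abs a\sigma_1\sigma_2}{r^2}\ge\frac\beta C,\qquad
 \frac1{s\sigma_1}+\norm{A_\alpha}_{\rm op}+\norm{A_b}_{\rm op}\le C.
\]
Moreover $\E_P[(X-bY)Y]=(\alpha-b)r^2$, whereas $\E_Q[(X-bY)Y]=0$. Hence
$\abs{\alpha-b}\le C\eta$, and so $\abs{A_\alpha W-A_bW}\le C\eta\abs W$.

Write $\Phi=\varphi_{A_\alpha W}$, $\Psi=\varphi_{A_bW'}$ and
$\Delta=\Phi-\Psi$. By \eqref{eq:lip}, \eqref{eq:moments} and \eqref{eq:lin},
\[
 \norm\Delta_*
 \le\norm{\varphi_{A_\alpha W}-\varphi_{A_bW}}_*
   +\norm{\varphi_{A_bW}-\varphi_{A_bW'}}_*
 \le C\eta.
\]
Since $\Psi(u,v)=\Psi(u,0)\Psi(0,v)$, the defect of $(S,T)$ equals
\[
 D(u,v)=\Delta(u,v)-\Delta(u,0)\Phi(0,v)-\Psi(u,0)\Delta(0,v).
\]
By \eqref{eq:moments}, the derivatives of $\Phi$ and $\Psi$ of order at most
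three are bounded by $C$. Therefore $\norm D_*\le C\norm\Delta_*\le C\eta$.
Theorem~\ref{thm:maxwell} now gives
$\beta\nu\le C\abs{cs}\,\NG(Z_1)\le C\eta$.
\end{proof}

\section{A uniform minimum-distance test}

Given Proposition~\ref{prop:sep}, it suffices to estimate $\varphi_P$. For
i.i.d.\ observations $W_1,\dots,W_m$ from $P$, let
$\widehat\varphi_m(\xi)=m^{-1}\sum_{\ell=1}^me^{i\xi\cdot W_\ell}$.

\begin{lemma}[Empirical characteristic function]\label{lem:ecf}
For every $P\in\cP_\dirf\cup\cP_\dirr$,
\[
 \E\norm{\widehat\varphi_m-\varphi_P}_*\le C/\sqrt m.
\]
\end{lemma}

\begin{proof}
Every $f\in C^1(\R)$ satisfies
$\abs{f(x)}\le\int_x^{x+1}(\abs f+\abs{f'})$. Using this in each variable
gives, for $F\in C^2(\R^2)$,
\[
 \abs{F(\xi)}\le\sum_{\gamma\in\{0,1\}^2}
 \int_{\xi+[0,1]^2}\abs{\partial^\gamma F(z)}\dd z.
\]
On this square $1+\abs z\le3(1+\abs\xi)$. Applying the bound to the
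derivatives of order at most three of a function $F\in C^5(\R^2)$, we get
\[
 \norm F_*\le27\sum_{\abs\gamma\le5}\int_{\R^2}
 \frac{\abs{\partial^\gamma F(z)}}{(1+\abs z)^3}\dd z.
\]
Take $F=\widehat\varphi_m-\varphi_P$. Then $\partial^\gamma F(z)$ is the
centered average of $m$ independent copies of $(iW)^\gamma e^{iz\cdot W}$. By
\eqref{eq:moments},
\[
 \E\abs{\partial^\gamma F(z)}\le(\E\abs W^{2\abs\gamma}/m)^{1/2}\le C/\sqrt m.
\]
Since $(1+\abs z)^{-3}$ is integrable on $\R^2$, Tonelli's theorem finishes
the proof.
\end{proof}

\begin{proposition}[Directional upper bound]\label{prop:upper}
There is an integer $m\le C/\lambda^2$ such that $\cR^\star_{2,km}\le2^{-k}$
for every integer $k\ge1$.
\end{proposition}

\begin{proof}
Let a block of $m$ observations vote for the direction $d$ that minimizes
\[
 \inf_{Q\in\cP_d}\norm{\widehat\varphi_m-\varphi_Q}_*,
\]
with ties going to $\dirf$. The vote is measurable. Indeed, by \eqref{eq:lip}
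for constant vectors, $\widehat\varphi_m$ is a continuous function of the data
in the norm $\norm\cdot_*$, and the distance to a nonempty set is continuous.

Suppose the true law is $P$ and the vote is wrong. Then the distance from
$\widehat\varphi_m$ to the wrong class is at most
$\norm{\widehat\varphi_m-\varphi_P}_*$. Proposition~\ref{prop:sep} and the
triangle inequality force
$2\norm{\widehat\varphi_m-\varphi_P}_*\ge\lambda/C$. By Lemma~\ref{lem:ecf}
and Markov's inequality, this has probability at most $C/(\lambda\sqrt m)$.
Since $\lambda\le1$, some integer $m\le C/\lambda^2$ makes this at most
$1/16$.

Now take the majority vote of $k$ disjoint blocks, with ties again going to
$\dirf$. An error requires at least $k/2$ wrong votes. A union bound over sets
of blocks shows that its probability is at most $2^k16^{-k/2}=2^{-k}$.
\end{proof}

\section{The two-point lower bound}

We use the pair of laws from \cite[Section~10]{Jin}, and bound their Hellinger
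distance by treating the Gaussian factor and the perturbation separately.

\begin{proposition}[A close forward--reverse pair]\label{prop:pair}
There are laws in $\cP_\dirf$ and $\cP_\dirr$ whose densities $p_{\rm f}$ and
$p_{\rm r}$ satisfy
\[
 \norm{\sqrt{p_{\rm f}}-\sqrt{p_{\rm r}}}_2\le d_\beta+\beta\nu/\nu_0.
\]
\end{proposition}

\begin{proof}
Let $Z$ have two independent coordinates with the density $p_\eps$ of
Proposition~\ref{prop:source}. Put
$\zeta=\max\{\rho,1-\beta^2\}=1-\beta^2+d_\beta\in[3/4,1]$, and
\[
 B_{\rm f}=\hi\begin{pmatrix}1&0\\ \beta&\sqrt\zeta\end{pmatrix},\qquad
 B_{\rm r}=\hi\begin{pmatrix}\sqrt\zeta&\beta\\0&1\end{pmatrix},\qquad
 R=B_{\rm r}^{-1}B_{\rm f}
 =\begin{pmatrix}(1-\beta^2)/\sqrt\zeta&-\beta\\ \beta&\sqrt\zeta\end{pmatrix}.
\]
The vectors $B_{\rm f}Z$ and $B_{\rm r}Z$ follow a forward and a reverse
model, each with coefficient $\beta$ and scales
$\hi,\ \hi\sqrt\zeta\in[\lo,\hi]$. Let $p_{\rm f},p_{\rm r}$ be their
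densities.

We have $\det R=1$ and $R_{22}-R_{11}=d_\beta/\sqrt\zeta$, so
\begin{equation}\label{eq:trace}
 \tr(R^\top R)=2\det R+(R_{22}-R_{11})^2=2+d_\beta^2/\zeta.
\end{equation}
Both diagonal entries of $R$ lie in $[1-\beta^2,1]$, so
$\abs{Rz-z}\le2\beta\abs z$.

The square root of the density of $Z$ is $\psi q$, where
\[
 \psi(z)=(2\pi)^{-1/2}e^{-\abs z^2/4},\qquad
 q(z)=\{(1+\eps h(z_1))(1+\eps h(z_2))\}^{1/2}.
\]
From $\abs{\eps h}\le1/2$ and $\abs{h'}\le6$ we get $q\le3/2$ and
$\abs{\nabla q}\le8\eps$. Changing variables by $B_{\rm f}$ and using
$\det R=1$,
\[
 \norm{\sqrt{p_{\rm f}}-\sqrt{p_{\rm r}}}_2
 =\norm{(\psi q)\circ R-\psi q}_2
 \le\tfrac32\norm{\psi\circ R-\psi}_2+\norm{\psi\cdot(q\circ R-q)}_2.
\]
Since $\int\abs z^2\psi^2=2$, the last term is at most
$16\sqrt2\,\eps\beta\le23\eps\beta=\beta\nu/\nu_0$. For the other term, a
Gaussian integral and \eqref{eq:trace} give
\[
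 \int(\psi\circ R)\,\psi
 =\det\Bigl(\frac{I+R^\top R}2\Bigr)^{-1/2}
 =\Bigl(1+\frac{d_\beta^2}{4\zeta}\Bigr)^{-1/2}
 \ge1-\frac{d_\beta^2}{8\zeta}.
\]
Hence $\norm{\psi\circ R-\psi}_2^2\le d_\beta^2/(4\zeta)\le d_\beta^2/3$, and
so $\tfrac32\norm{\psi\circ R-\psi}_2\le d_\beta$.
\end{proof}

\begin{proposition}[Directional lower bound]\label{prop:lower}
For every $n$, $\ \cR^\star_{2,n}\ge\tfrac14\exp(-4n\lambda^2/\nu_0^2)$.
\end{proposition}

\begin{proof}
Let $x=\norm{\sqrt{p_{\rm f}}-\sqrt{p_{\rm r}}}_2^2$. By
Proposition~\ref{prop:pair}, $x\le(1/4+1/2)^2<1$ and
$x\le2\lambda^2/\nu_0^2$. The $n$-fold product densities $p,p'$ satisfy
$\int\sqrt{pp'}=(1-x/2)^n\ge e^{-nx}$. For any rule, randomized or not, the
two error probabilities sum to at least $\int\min(p,p')$. By the
Cauchy--Schwarz inequality,
\[
 \int\min(p,p')\ge\frac{(\int\sqrt{pp'})^2}{\int\max(p,p')}
 \ge\tfrac12e^{-2nx}.
\]
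The larger error probability is at least half of this.
\end{proof}

\section{Proof of the main theorem and interpretation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta\le1/16$. Proposition~\ref{prop:upper} with
$k=\lceil\log_2(1/\delta)\rceil\le2\log(1/\delta)$ gives
$N_2^\star\le km\le C\log(1/\delta)/\lambda^2$. Conversely, if
$\cR^\star_{2,n}\le\delta$, then Proposition~\ref{prop:lower} gives
\[
 4n\lambda^2/\nu_0^2\ge\log\frac1{4\delta}\ge\tfrac12\log\frac1\delta.
\]
So the lower bound holds with $c_0=\nu_0^2/8$.
\end{proof}

\paragraph{Tails and constants.}
The upper bound used sub-Gaussianity only through \eqref{eq:moments}, and the
sources in the lower bound have Gaussian even moments. The theorem therefore
remains true if $\norm Z_{\psi_2}\le K$ is replaced by $\E Z^{10}\le\mu$ for a
fixed $\mu\ge\E G^{10}=945$, with $C$ depending on $\mu$ in place of $K$. No
step uses compactness. Each constant in the upper bound is at most a
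polynomial in $K$, $\overline a$, $\hi$ and $1/\lo$.

\paragraph{What is not claimed.}
The minimum-distance rule serves to bound the minimax risk, and we make no
claim about computing it efficiently. Theorem~\ref{thm:maxwell} replaces the
Sobolev inequality of \cite[Theorem~7.1]{Jin} in the proof. It uses a
different norm and does not reprove that inequality.

\paragraph{Where the product $\beta\nu$ comes from.}
For a small angle $s$, the contraction gains a fraction of order $s^2$ of the
distance to the Gaussian. The error from dependence is of order
$\abs s\,\norm D_*$, because the defect is evaluated close to an axis on which
it vanishes. Comparing the two leaves one power of $\abs s$, and
Proposition~\ref{prop:pair} shows that the resulting rate cannot be improved.

\end{document}
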